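\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\va}{\mathbf{a}}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SA}{SA}

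\begin{document}

\title{Cylinders over Danielewski--Fieseler surfaces and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Makar-Limanov invariant of $S\times\A^n$ for every normal affine surface $S$ with a nontrivial additive group action and every $n\geq2$, and also for $n=1$ when $S$ is Gorenstein. It is trivial exactly when $S$ is stably isomorphic to a cyclic quotient of a Danielewski surface, and this can be read from the multiplicities in the fibers of an $\A^1$-fibration. We disprove a conjecture of Flenner, Kaliman and Zaidenberg on cylinders with an open orbit. Finally, we classify the possibly singular normal affine surfaces containing the affine plane up to stable isomorphism.
\end{abstract}
\maketitle

\section*{Introduction}

The surfaces $\{x^jz=y^2-1\}$, $j\geq1$, all have the same cylinder \cite{Dan}, but only the first of them has a trivial Makar-Limanov invariant. So this invariant can drop when a surface is multiplied by an affine space, and one may ask for which surfaces it becomes trivial.

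We work over an algebraically closed field $k$ of characteristic zero. For an affine variety $V$, let $\SAut(V)$ be the group generated by the $\Ga$-actions on $V$, and let $\ML(V)$ be its ring of invariants. One says that $V$ is \emph{flexible} if $\SAut(V)$ is transitive on the smooth locus; in dimension at least two it is then infinitely transitive there \cite{AFKKZ}. Two surfaces $S$, $S'$ are \emph{stably isomorphic} if $S\times\A^n\simeq S'\times\A^n$ for some $n$. A \emph{Gizatullin surface} is a normal affine surface with $\ML=k$. An \emph{$\A^1$-fibration} is a surjective morphism onto a smooth curve whose generic fiber is the affine line. A normal affine surface has a nontrivial $\Ga$-action if and only if it has an $\A^1$-fibration with affine base.

\begin{defn}
A \emph{Danielewski surface} is a smooth affine surface with an $\A^1$-fibration $x:S\to\A^1$ whose fibers are reduced, and irreducible except possibly over $0$. A \emph{cyclic quotient} of it is its quotient by an action of some $\mu_M$ for which $x$ has weight one.
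\end{defn}

Building on work of Fieseler \cite{Fie}, Dubouloz \cite{Dub05} described Danielewski surfaces by labelled trees. He proved that such a surface has a trivial Makar-Limanov invariant if and only if its tree is a comb, and that every Gizatullin surface is a cyclic quotient of a Danielewski surface. By the first theorem, the converse of the second is false. Bandman and Makar-Limanov \cite{BML05} showed that the cylinder over every Danielewski surface has a trivial invariant, and gave a non-simply connected surface with unstable invariant. Cylinders were classified up to isomorphism \emph{over the base curve} by Flenner, Kaliman and Zaidenberg \cite{FKZ2} when the fibers are reduced, and by Dubouloz \cite{Dub20} when the surfaces are smooth. Examples over a complete base are studied in \cite{Dub15,Dub19}.

Our main result allows any number of degenerate fibers, arbitrary multiplicities and singular points. It shows that the theorem on cyclic quotients becomes an equivalence after stabilization.

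\begin{thm}\label{main}
Let $\pi:S\to Z$ be an $\A^1$-fibration from a normal affine surface onto an affine curve. The following are equivalent.
\begin{enumerate}
\item[a)] $Z\simeq\A^1$, and at most one fiber of $\pi$ has no component of multiplicity one.
\item[b)] $\ML(S\times\A^n)=k$ for some $n$.
\item[c)] $\SAut(S\times\A^n)$ has an open orbit for every $n\geq2$.
\item[d)] $S\times\A^n$ is flexible for every $n\geq8$.
\item[e)] $S$ is stably isomorphic to a cyclic quotient of a Danielewski surface.
\end{enumerate}
If these conditions fail, then $\ML(S\times\A^n)=\cO(Z)$ for every $n$. If they hold and $S$ is Gorenstein, then \emph{c)} also holds for $n=1$.
\end{thm}

For $n=1$, Proposition \ref{open} covers more than the Gorenstein case, but one case remains undecided. It is that in which a) holds and, in some fiber, every component passes through a non-Gorenstein point and has multiplicity larger than its Cartier index. We do not claim that the bound in d) is optimal.

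In section 1 we encode the fiber components of a cylinder by valuations, which play the role of the leaves of Dubouloz's trees. In section 2 we show that their positions do not matter. This extends the classification of \cite{FKZ2,Dub20} to normal surfaces (Theorem \ref{relative}). In section 3 we construct $\Ga$-actions transversal to the fibration. They settle Conjecture 1.1 of \cite{FKZ1}, which predicts that a normal affine surface $S$ for which $\SAut(S\times\A^1)$ has an open orbit has the same cylinder as a Gizatullin surface.

\begin{thm}\label{counter}
Let $S$ be one of the following surfaces:
\begin{enumerate}
\item[1)] the smooth surface $\{x^jz=y^m-x\}$, where $j,m\geq2$;
\item[2)] the quotient of $\{x^jz=y^2-1\}$ by the $\mu_d$-action $(\zeta x,y,\zeta^{-j}z)$, where $\gcd(j,d)=1$ and $j\not\equiv1 \pmod d$.
\end{enumerate}
Then $S\times\A^1$ is flexible, but $S$ is not stably isomorphic to any Gizatullin surface.
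\end{thm}

In section 4 we construct stable isomorphisms which do not respect the fibrations, and we prove Theorem \ref{main}. In section 5 we combine them with the congruence subgroup theorem. To state the result, let $p\in S$ be a cyclic quotient singularity of order $d_p$. The image of either coordinate axis generates the class group of $\widehat\cO_{S,p}$, and so identifies it with $\Z/d_p$. We call the two resulting homomorphisms $\Cl(S)\to\Z/d_p$ the \emph{characters} of $p$.

\begin{thm}\label{class}
Let $S$ and $S'$ be normal affine surfaces containing $\A^2$ as an open subset. They are stably isomorphic if and only if there are an isomorphism $\Cl(S)\to\Cl(S')$ sending $K_S$ to $K_{S'}$ and a bijection between the singular points under which the unordered pairs of characters correspond.
\end{thm}

\section{Preliminaries on valuations}

Let $C$ be a smooth affine curve with completion $\bar C$, and let $y=(y_1,\dots,y_N)$, $N\geq1$, be variables.

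\subsection{Leaves and configurations}
Let $\lambda\in\bar C$ have local parameter $t$, and let $K$ be the extension of degree $e$ of the completion of $k(C)$ at $\lambda$. Then $K=k((\sigma))$, where one can take $\sigma^e=t$. We normalize its valuation by $v(\sigma)=1$. Let $\SA_N(K)$ be the group of affine transformations of determinant one.

\begin{defn}
A \emph{leaf of type} $(\lambda,e,\rho)$, where $\rho\in\mathbb{Q}$, is an extension of $v$ to $K[y]$ which is monomial with weights $(\rho,0,\dots,0)$ in some coordinates $c=g(y)$, $g\in\SA_N(K)$. We denote the denominator of $\rho$ by $d$.
\end{defn}

The group $\SA_N(K)$ is transitive on the leaves of a given type. The \emph{polydisc} with center $p\in K^N$ and weights $\rho_l$ is the monomial valuation with $v(y_l-p_l)=\rho_l$. If at most one $\rho_l$ is not an integer, it is a leaf with $\rho=\sum\rho_l$. The restriction of a leaf to $K[y_l]$ is the Gauss valuation of a disc $\{v(y_l-p_l)\geq\rho_l\}$ in the field of Puiseux series.

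\begin{defn}
A set $I$ of variables \emph{separates} a finite family of leaves $(K_i,v_i)$ if $\cO(C)[I]$ is dense in $\prod_i(K_i[I],v_i)$. Every larger set then does so too. A \emph{configuration} over $C$ is a finite family of leaves separated by the set of all variables.
\end{defn}

\begin{para}
The \emph{model} of a configuration $\cB$ is the set of valuations of $k(C)(y)$ consisting of the orders along the prime divisors of $C\times\A^N$ and of the $\ord_i=d_iv_i$. Leaves over points of $C$ are allowed. The model of a normal variety is the set of orders along its prime divisors. A normal affine variety is determined by its model, since its ring is the intersection of these valuation rings. Multiplying by $\A^1$ amounts to \emph{adding a variable} of weight $0$ for every leaf, and isomorphic models remain isomorphic under this operation.

For a leaf of a configuration we have
\begin{equation}\label{orders}
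\ord(t)=de,\qquad \ord\Bigl(\frac{\rd t}{t}\wedge \rd y_1\wedge\dots\wedge \rd y_N\Bigr)=d\rho-1 .
\end{equation}
Indeed, put $\tau=\sigma^{1/d}$. In the coordinates $\tau,c_1/\tau^{d\rho},c_2,\dots,c_N$, our valuation is the order along $\tau=0$. By density it already takes the value $1$ on $k(C)(y)$, so the order of a top form can be computed in these coordinates.
\end{para}

\begin{lem}\label{dense}
\emph{a)} Suppose that some point of $\bar C\setminus C$ carries no leaf. Suppose that over each $\lambda$ the $y_l$-discs of the leaves, taken with their $e_i$ conjugates, and with the unit disc if $\lambda\in C$, are pairwise disjoint. Then $y_l$ separates the leaves.

\emph{b)} Let $C=\Gm=\Spec k[x^{\pm1}]$. Add leaves $v_1,\dots,v_r$ to a configuration $\cB$. Suppose that there are $\varepsilon_i,h_i\in\cO(C)[y]$ and uniformizers $\sigma_i$ with $v_i(\varepsilon_i-1)>0$ and $v_i(\sigma_ih_i-1)>0$, and with $v(\varepsilon_i)>0$ for every other leaf $v$, old or new. Then we obtain a configuration. If $\cB$ is empty, it is separated by the variables occurring in the $\varepsilon_i$ and $h_i$.
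\end{lem}

\begin{proof}
a) By the non-archimedean Runge theorem, polynomials prescribed on finitely many disjoint closed discs can be uniformly approximated by a single polynomial (see \cite[Ch.~2]{FvdP}). Given $P_i\in K_i[y_l]$, prescribe their conjugates on the conjugate discs, and $0$ on the unit disc if $\lambda\in C$. After averaging over the Galois group, the approximation can be taken in $k(C)[y_l]$. Now apply strong approximation to the coefficients, allowing poles at the point without leaves. At a point $\lambda\in C$ carrying leaves, the coefficients are regular because the polynomial is small on the unit disc.

b) Consider the closure of $\cO(C)[y]$ in the product of the completions. The iterates of $\varepsilon\mapsto3\varepsilon^2-2\varepsilon^3$ on $\varepsilon_i$ converge to the idempotent of $v_i$, so each new leaf can be treated separately. Take $t=x-\lambda$ or $t=1/x$, and rescale $h=h_i$ so that $v_i(\sigma h-1)>0$ with $\sigma^e=t$. The binomial series puts $\sigma^{-1}=h(th^e)^{-1/e}$ in the closure. Hence the closure contains $\sigma=t\sigma^{1-e}$, and all of $K_i$.
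\end{proof}

\subsection{The configuration of a surface}
Let $\pi:S\to Z$ be an $\A^1$-fibration on a normal affine surface, where $Z$ may be complete. Choose an open subset $C\times\A^1\subset S$ over an affine open subset $C\subset Z$. Its complement is a union of fiber components $D_i$.

\begin{para}\label{local}
The valuation of $k(C)(y)$ defined by $D_i$ has a transcendental residue field. So it comes from a disc of rational weight in the field of Puiseux series, unique up to conjugacy \cite[\S1.4]{Ber}. Let $K_i$ be the fixed field of the stabilizer of this disc. By averaging, the disc has a center $p_i\in K_i$, so it defines a leaf. The discs of two components of one fiber are disjoint. Otherwise they would be nested and the valuations would be comparable on $\cO(S)$, whereas some regular function vanishes on either component and not on the other.

Fix $\lambda$, and let $M$ be a common multiple of the $d_ie_i$ over $\lambda$. Each disc over $\lambda$ has the form $y=p+t^{b/M}c$, with $p\in k[t^{\pm1/M}]$ and $b\in\Z$. Since the discs are disjoint, the affine lines with coordinates $c$ over $\cO_{Z,\lambda}[t^{1/M}]$ glue to an \emph{affine} scheme, which is a Danielewski--Fieseler surface (\cite[Proposition 1.4]{Fie}, \cite[\S2]{Dub05}). Its quotient by $\mu_M$ has the same prime divisors as $S\times_Z\Spec\cO_{Z,\lambda}$, so the two are equal.

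We read off the following facts, with $\tau=\sigma^{1/d}$ and $c=(y-p)/\tau^{d\rho}$. The fiber components are disjoint. A component $D$ of type $(\lambda,e,\rho)$ is the line $\Spec k[c^d]$. It has multiplicity $de$ and Cartier index $d$. The surface is smooth along $D$ except possibly at $c=0$, where it is formally the quotient of the $(\tau,c)$-plane by $\mu_d$ with weights $(1,-d\rho)$. In particular, $S$ is Gorenstein along $D$ if and only if $d\rho\equiv1\pmod d$.
\end{para}

\begin{para}\label{config}
The leaves of $S$ form a configuration, whose model is that of $S$. Indeed, let $P_i\in K_i[y]$ be given. As in Lemma \ref{dense} a), for each $\lambda$ some $P_\lambda\in k(C)[y]$ approximates the $P_i$ over $\lambda$, and is small on the unit disc if $\lambda\in C$. Put $D=\sum D_i$. For $R'\gg R\gg0$, the $P_\lambda$ define a section of $\cO_S(R'D)/\cO_S(-RD)$. Since $S$ is affine, it lifts to an element of $\cO(C)[y]$.

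Conversely, let finitely many types over $0\in\A^1$ be given. Choose discs of these types whose conjugates are all disjoint. The gluing above, performed over $k[x^{1/M}]$, gives a cyclic quotient of a Danielewski surface whose configuration over $\Gm$ has these types.

Finally, suppose that $Z\supset\Gm$ and that every fiber over $\Gm$ has a component of multiplicity one. Keeping one such component in each fiber gives an $\A^1$-bundle over $\Gm$. It is trivial, so we can take $C=\Gm$.
\end{para}

\section{Cylinders over a fixed base}

The arguments of this section are a valuative form of Danielewski's fiber product construction. They are also close in spirit to the interpolation by automorphisms used in \cite{FKZ1,FKZ2}.

\subsection{Moving the leaves}
We say that a family $g_i\in\SA_N(K_i)$ is \emph{realized} by a $C$-automorphism $g$ of $C\times\A^N$ if, for each $i$, the map $g_i^{-1}g$ preserves $v_i$ and acts trivially on its residue field. Then $g$ identifies the model of the $v_i$ with that of the $g_i(v_i)$. Realizations can be composed.

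\begin{lem}\label{elem}
If $I$ separates a configuration, then every family $g_i\in\SA_N(K_i)$ fixing the variables in $I$ is realized, and $I$ separates the new leaves.
\end{lem}

\begin{proof}
By factoring the $g_i$, we can suppose that they have the form $y_l\mapsto y_l+P_i$, where $y_l\notin I$ and $P_i$ does not involve $y_l$. Approximate the $P_i$ by one $P\in\cO(C)[y]$ not involving $y_l$, and let $g$ be $y_l\mapsto y_l+P$. Then $g_i^{-1}g$ changes the coordinates in which $v_i$ is monomial by terms of larger value, as required. The restriction of $v_i$ to $K_i[I]$ is unchanged.
\end{proof}

\begin{prop}\label{types}
Let $\cB=(v_i)$ and $\cB'=(v_i')$ be configurations over $C$ in $N$ variables, such that $v_i$ and $v_i'$ have the same type for each $i$.

\emph{a)} Suppose that $N\geq2$, that some point of $\bar C\setminus C$ carries no leaf, and that each of $\cB$, $\cB'$ is separated by one variable. Then every family $g_i\in\SA_N(K_i)$ with $g_i(v_i)=v'_i$ is realized. In particular the models are isomorphic.

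\emph{b)} If $C=\Gm$, the models become isomorphic after adding three variables.
\end{prop}

\begin{proof}
a) If one variable separates, Lemma \ref{elem} lets us translate any other variable independently on each leaf. Translate it by general constant multiples of $\sigma_i^{-R}$, with $R$ large and prime to all $e_i$. By Lemma \ref{dense} a), it then separates as well. So, up to translations, we can realize any elementary matrix on any one leaf, and hence the linear parts of the $g_i$.

Only translations remain. Let $y_l$ separate $\cB'$. Make another variable separating, and translate $y_l$ to its final position. Now $y_l$ separates, and we can translate the other variables.

b) Call the new variables $u_1,u_2,w$, and choose distinct $b_i\in k$. By Lemma \ref{elem}, keeping $y$ fixed, we can replace the new factor of the $i$-th leaf by the polydisc
\begin{equation}\label{standard}
v_i(u_1-\sigma^{-1})=0,\qquad v_i(u_2-b_i)=1,\qquad v_i(w)=-1 .
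\end{equation}
Do this for both configurations. By Lemma \ref{dense} b), with $h_i=u_1$ and with Lagrange polynomials in $u_2$ as the $\varepsilon_i$, the pair $u_1,u_2$ separates them. They now differ by elements of $\SA_N(K_i)$ acting on $y$, so Lemma \ref{elem} applies again.
\end{proof}

Note that by changing the weight of $w$ in \eqref{standard} we get configurations over $\Gm$ with arbitrary prescribed types.

\subsection{Isomorphism classes over the base}

\begin{thm}\label{relative}
Let $S\to Z$ and $S'\to Z$ be $\A^1$-fibrations from normal affine surfaces onto an affine curve, and let $n\geq1$. Then $S\times\A^n$ and $S'\times\A^n$ are $Z$-isomorphic if and only if there is a bijection over $Z$ between the components of the closed fibers which preserves multiplicities and Cartier indices, and sends a canonical divisor of $S$ supported in fibers to a canonical divisor of $S'$.
\end{thm}

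\begin{proof}
The condition is clearly necessary. Conversely, let $\eta$ be a nonzero rational $1$-form on $Z$, and let $y$, $y'$ be coordinates on the generic fibers. The principal divisors supported in fibers come from $k(Z)$. So, after multiplying $y'$ by an element of $k(Z)$, the divisors of $\eta\wedge\rd y$ and $\eta\wedge\rd y'$ correspond. By \eqref{orders} and (\ref{local}), the two configurations over a small $C\subset Z$ have the same types. Apply Proposition \ref{types} a).
\end{proof}

\section{Additive group actions on cylinders}

In this section $\pi:S\to Z$ is as in Theorem \ref{main}, and $V=S\times\A^n$.

\subsection{The obstruction}

\begin{prop}\label{obstruction}
A general fiber of $V\to Z$ lies in one orbit of $\SAut(V)$. If condition \emph{a)} of Theorem \ref{main} fails, then $\ML(V)=\cO(Z)$.
\end{prop}

\begin{proof}
Over a principal open subset $\{h\neq0\}\subset Z$, the variety $V$ is a trivial $\A^{n+1}$-bundle. The derivations $h^R\partial_{y_l}$, $R\gg0$, extend to $V$. This proves the first assertion and gives $\ML(V)\subset\cO(Z)$.

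Suppose that some $\Ga$-action moves an element of $\cO(Z)$. A general orbit lies in the smooth locus and dominates $Z$. So $Z\simeq\A^1$, and the orbit maps to $Z$ by a nonconstant polynomial $P$. If the fibers over $\lambda_1\neq\lambda_2$ had only multiple components, all roots of $P-\lambda_1$ and $P-\lambda_2$ would be multiple. This would give $\deg P'\geq\deg P$, which is absurd.
\end{proof}

\subsection{Transversal actions}
We call a fiber component \emph{good} if $e=1$ or $d\rho\equiv1\pmod d$. Equivalently, its multiplicity equals its Cartier index, or $S$ is Gorenstein along it.

\begin{para}\label{W}
Fix a type $(0,e,\rho)$ over $C=\Gm$, and put $m=de$ and $\sigma^e=x$. In the variables $f,y,w_1,\dots,w_{N-2}$ we choose a polydisc of this type with center $(0,\sigma,0,\dots,0)$, in which $f$ has weight $A/d$ for an integer $A$ specified below. The function $F=f^m/x^A$ has order $0$ on this leaf. Remove the divisor $\{f=0\}$ from the model of the one-leaf configuration. We claim that what remains is the model of an explicit affine variety $W_*$.

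\emph{Case 1: $N\geq3$, or $N=2$ and $e=1$.} Give $y-\sigma$ the weight $2$. If $N=2$, then $A=d\rho-2d$. If $N\geq3$, choose $A\equiv d\rho\pmod d$ prime to $m$, give $w_1$ the integer weight $b=\rho-2-A/d$, and give the other $w_l$ the weight $0$. In both cases we can write $\alpha m+\beta A=1$. Put $s=x^\alpha f^\beta$ and $Y=y/s^d$, and replace $w_1$ by $w_1/s^{db}$. Then
\begin{equation}\label{Wstar}
W_*=\Spec k[F^{\pm1},s,Y,z,w]/(s^dz-Y^e+F^{-\beta}),\qquad x=s^mF^{-\beta}.
\end{equation}
Indeed, $f=s^AF^\alpha$, so $\{s\neq0\}$ is the open set $\{xf\neq0\}$. The divisor $\{s=0\}$ is irreducible because $\gcd(\beta,e)=1$. Put $\vartheta=\sigma/s^d$, so that $\vartheta^e=F^{-\beta}$. On the leaf, $s$ has order $1$ and $z$ has the same residue as $e\vartheta^{e+1}(y-\sigma)/\sigma^2$. Hence the residues of $F,z,w$ are algebraically independent, and the leaf gives the order along $\{s=0\}$.

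\emph{Case 2: $N=2$ and $d\rho\equiv1\pmod d$.} Give $y-\sigma$ the weight $1+1/d$, so that $A=d\rho-d-1$ is divisible by $d$. Put $\tau=\sigma^{1/d}$, $Y=y/\sigma$ and $\tilde f=f/\tau^A$. Then
\[
W_*=\bigl(\{\tau z=Y^e-1\}\times\Spec k[\tilde f^{\pm1}]\bigr)/\mu_m ,
\]
where $(\tau,Y,z,\tilde f)$ have weights $(1,-d,-1,-A)$. Indeed, the quotient of $\{\tau\neq0\}$ is $\{xf\neq0\}$. The components of $\{\tau=0\}$ are permuted transitively, and the one on which $Y=1$ gives the leaf.
\end{para}

We need Danielewski's construction over a field which is not algebraically closed.

\begin{lem}\label{trick}
Let $L\supset k$ be a field, and let $P_0,P\in L[Y]$ be nonconstant separable polynomials with $L[Y]/(P_0)\simeq L[Y]/(P)$ as $L$-algebras. Then $\{s^dz=P_0(Y)\}\times\A^1$ and $\{sz=P(Y)\}\times\A^1$ are isomorphic over $L[s]$.
\end{lem}

\begin{proof}
Over a splitting field, the derivations $s^d\partial_Y+P_0'\partial_z$ and $s\partial_Y+P'\partial_z$ make the two surfaces $\Ga$-torsors over the $s$-line with one origin for each root. The isomorphism of algebras identifies these two curves compatibly with the Galois actions. The fiber product is a $\Ga$-torsor over each surface, so it is affine and descends to $L$. Both torsors are trivial since the surfaces are affine.
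\end{proof}

\begin{prop}\label{open}
Suppose that $Z=\A^1$ and that every fiber over $\Gm$ has a component of multiplicity one. Let $D$ be a component of $\pi^{-1}(0)$. Suppose that $n\geq2$, or that $n=1$ and $D$ is good. Then some $\Ga$-action on $V$ does not preserve $D\times\A^n$, and $\SAut(V)$ has an open orbit.
\end{prop}

\begin{proof}
By Proposition \ref{types} a), $V$ is described by any configuration over $\Gm$ in $N=n+1$ variables which has the right types and is separated by $y$. For $D$ take the polydisc of (\ref{W}). For the other leaves take polydiscs in which $f$ has center $0$ and so large an integer weight that $v_i(F)>0$. Choose their $y$-centers so that Lemma \ref{dense} a) applies. Then $F\in\cO(V)$, and $\{F\neq0\}=W_*$.

The ring $\cO(V)\otimes_{k[F]}k(F)$ has a locally nilpotent $k(F)$-derivation which does not preserve the ideal of $D\times\A^n$:
\begin{itemize}
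\item If $N\geq3$, apply Lemma \ref{trick} to \eqref{Wstar} with $P=P_0=Y^e-F^{-\beta}$, and take $z\partial_Y+P'(Y)\partial_s$ on $\{sz=P(Y)\}\times\A^{N-2}$.
\item If $N=2$ and $e=1$, the ring is $k(F)[s,z]$, and we take $\partial_s$.
\item In Case 2, take the $\mu_m$-invariant derivation $z^{d-1}(z\partial_Y+eY^{e-1}\partial_\tau)$.
\end{itemize}
Multiplying by a suitable element of $k[F]$ gives the required action on $V$. This action moves $x$. By Proposition \ref{obstruction}, a general orbit of $\SAut(V)$ is therefore dense. It is open because orbits are locally closed \cite[Proposition 1.3]{AFKKZ}.
\end{proof}

\begin{prop}\label{flex}
Suppose that $Z=\A^1$ and that the fibers over $\Gm$ are reduced and irreducible. If $n\geq2$, or if $n=1$ and all components of $\pi^{-1}(0)$ are good, then $V$ is flexible.
\end{prop}

\begin{proof}
The open orbit $O$ is invariant under $\Aut(V)$. It meets every fiber of $x$, since it contains a $\Ga$-orbit on which $x$ is nonconstant. The derivations $x^R\partial_{y_l}$ then show that $O\supset\{x\neq0\}$.

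Let $D$ be a component of $\pi^{-1}(0)$. A prime divisor disjoint from $O$ is preserved by every $\Ga$-action. So $O$ meets $D\times\A^n=\Spec k[c^d,w_1,\dots,w_n]$, by Proposition \ref{open}. On the leaf of $D$, consider the maps $(y-p,w_1)\mapsto(b(y-p),w_1/b)$, $b\in k^*$, and, if $d=1$, the maps $y\mapsto y+b\sigma^\rho$. Take the identity on the other leaves. By Proposition \ref{types} a), these families are realized by automorphisms of $V$. Together with the translations of $\A^n$, they act transitively on the points of $D\times\A^n$ at which $V$ is smooth. So $O$ contains these points.
\end{proof}

\subsection{Flexible cylinders which do not come from Gizatullin surfaces}
The following fact goes back to \cite{BML01}. We include a short proof.

\begin{lem}\label{trivialK}
A smooth Gizatullin surface $S$ with $K_S=0$ is isomorphic to $\{xz=P(y)\}$, where $P$ has simple roots.
\end{lem}

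\begin{proof}
If $S\not\simeq\A^2$, it has a smooth completion $\bar S$ whose boundary is a chain of rational curves $C_0,\dots,C_l$, with $l\geq2$, $C_0^2=C_1^2=0$ and $C_i^2\leq-2$ for $i\geq2$ \cite{GD}. Write $K_{\bar S}+\sum C_i\sim\sum b_iC_i$ and put $b_{l+1}=1$. Adjunction gives $b_1=-1$ and $b_{i+1}=-C_i^2\,b_i-b_{i-1}$ for $2\leq i\leq l$. If $b_2\leq-1$, the sequence $b_1,b_2,\dots$ is nonincreasing, which contradicts $b_{l+1}=1$. So $b_2\geq0$, the sequence increases strictly, and $l=2$.

The pencil $|C_0|$ has the section $C_1$, and every fiber component meets the boundary. So only the fiber containing $C_2$ is degenerate. In it, $C_2$ has multiplicity one, and each other component meets only $C_2$, hence also has multiplicity one. Thus $S$ is a Danielewski surface defined by a tree of height one, and it has the stated form \cite[\S5]{Dub05}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
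In case 1), the only degenerate fiber of $x$ is irreducible of multiplicity $m$, and $S$ is smooth. In case 2), the only degenerate fiber of $x^d$ has two components, each of multiplicity and Cartier index $d$. So $S\times\A^1$ is flexible by Proposition \ref{flex}. Suppose that $S\times\A^n\simeq S'\times\A^n$ for a Gizatullin surface $S'$.

In case 1), $S'$ is smooth, $K_{S'}=0$ and $\Pic(S')\simeq\Z/m$. This contradicts Lemma \ref{trivialK}, since the surfaces $\{xz=P(y)\}$ have free Picard groups.

In case 2), put $T=\{x^jz=y^2-1\}$. The cover $T\times\A^n\to S'\times\A^n$ is \'etale over the smooth locus. Hence it is equivariantly isomorphic to $T'\times\A^n$, for a $\mu_d$-cover $T'\to S'$ which is \'etale in codimension one. The $\Ga$-actions on $S'$ lift to $T'$ \cite{Vas}. So $T'$ is a smooth Gizatullin surface with $K_{T'}=0$ and $\Pic(T')\simeq\Z$, that is, the quadric $\{xz=y^2-1\}$. As on $T$, the group $\mu_d$ acts trivially on the Picard group, and by $\zeta^{1-j}$ on the volume form, which is unique up to a scalar. But on the quadric the class of the volume form spans $H^2_{\mathrm{dR}}=\Pic\otimes k$. This contradicts $j\not\equiv1\pmod d$.
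\end{proof}

\section{Changing the fibration}

From now on $C=\Gm$, and $\omega=\frac{\rd x}{x}\wedge\rd y_1\wedge\dots\wedge\rd y_N$. To each leaf we attach the integers
\[
d_i,\qquad m_i=\ord_i(x),\qquad a_i=\ord_i(\omega).
\]
Over $0$ and $\infty$ we have $m_i=\pm d_ie_i$ and $a_i=d_i\rho_i-1$. Elsewhere $m_i=0$ and $a_i=d_i(\rho_i+e_i)-1$. So $d_i$ divides $m_i$ and is prime to $a_i+1$, and the type is determined by $(\lambda_i,e_i,d_i,a_i)$. We call two configurations \emph{equivalent} if their models become isomorphic after adding variables.

\subsection{Leaves along formal arcs}
Let $K=k((\sigma))$. An element of $K\setminus k$ defines a map $\Spec k[[\sigma]]\to\PP^1$, which has a center and a ramification index. These do not change under small perturbations. We shall use $K$-points $\gamma_i$ and functions $u_1,u_2$ such that
\begin{equation}\label{arcs}
u_1(\gamma_i)\in\sigma^{-1}+k[[\sigma]],\qquad u_2(\gamma_i)\in b_i+\sigma+\sigma^2k[[\sigma]],
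\end{equation}
where the $b_i\in k$ are distinct. Then $k[u_1,u_2]$ is dense in $\prod_iK$.

\begin{lem}\label{transport}
Suppose that a model is that of a configuration with a single leaf, lying over $0$, in each of two coordinate systems $(x;y)$ and $(x';y')$. Let $U$ be a common open subset of the two copies of $\Gm\times\A^N$, and let $u_1,u_2$ be functions without poles on the model. Let $\gamma_i\in U(K)$ be finitely many points satisfying \eqref{arcs}, with $x(\gamma_i),x'(\gamma_i)\notin k$. Let $d_i\geq1$ and $a_i$ be integers with $\gcd(d_i,a_i+1)=1$.

After adding a variable $w$, one can adjoin valuations $\ord_i$ with $\ord_i(\omega)=a_i$ so that the result is the model of a configuration in both systems. In each system $\ord_i$ comes from a leaf with denominator $d_i$, whose $\lambda$ and $e$ are the center and ramification index of $x(\gamma_i)$, respectively $x'(\gamma_i)$. One can also require that $\ord_i(h)=d_i\,v(h(\gamma_i))$ for finitely many given $h\in\cO(U)$ not vanishing at $\gamma_i$.
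\end{lem}

\begin{proof}
Fix $\gamma=\gamma_i$ and embed $k(x)$ in $K$ by $x(\gamma)$. Take the polydisc with center $(y(\gamma),0)$ and weights $(R,\dots,R,\rho_w)$, where $R$ is a large integer and $\rho_w$ is determined by $d_i$ and $a_i$. On $k(x,y)$ this is the $\sigma$-adic order at the point
\[
\Gamma=(x(\gamma),\,y(\gamma)+\sigma^Rc),
\]
where $c=(c_1,\dots,c_N)$ are indeterminates. Write $O(R)$ for elements of $k[c]((\sigma))$ of order at least $R$ minus a constant independent of $R$. For a fixed $h\in\cO(U)$ we have $h(\Gamma)=h(\gamma)+O(R)$. This gives the last assertion.

Put $x'(\gamma)=\xi(\sigma)$ and $y'(\gamma)=\eta(\sigma)$. By Taylor's formula,
\[
x'(\Gamma)=\xi+\sigma^RJ_0c+O(2R),\qquad y'(\Gamma)=\eta+\sigma^RJ_1c+O(2R),
\]
where $J_0=\partial x'/\partial y$ and $J_1=\partial y'/\partial y$ are evaluated at $\gamma$. Let a dot denote $\rd/\rd\sigma$. Since $\dot\xi\neq0$, Hensel's lemma gives $\sigma'=\sigma+\sigma^RJ_0c/\dot\xi+O(2R)$ with $\xi(\sigma')=x'(\Gamma)$. Hence
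\[
y'(\Gamma)=\eta(\sigma')+\sigma'^RJ(\sigma')c+O(2R),\qquad J=J_1-\dot\eta J_0/\dot\xi .
\]
The matrix $J$ is invertible, because $\dot\gamma$ and the $\partial_{y_l}$ form a basis of the tangent space at $\gamma$. For large $R$, the affine coordinates $\sigma'^{-R}J(\sigma')^{-1}(y'-\eta(\sigma'))$ over $k((\sigma'))$ have the algebraically independent residues $c_l$. So our valuation is monomial in these coordinates and $w$, and only $w$ can have a nonintegral weight. It therefore comes from a leaf of the stated kind in the second system.

By density, choose $P_i\in k[u_1,u_2]$ with $(xP_i)(\gamma_l)\equiv\delta_{il}\pmod\sigma$. For large $R$, the functions $\varepsilon_i=xP_i$ and $h_i=u_1$ satisfy Lemma \ref{dense} b), as $x$ has positive order on the old leaf. So we have a configuration in the first system. The same argument with $x'$ applies to the second.
\end{proof}

\subsection{Sliding leaves}
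The next result is an algebraic analogue of sliding one handle over another.

\begin{prop}\label{slide}
Let $\cB$ and $\cB'$ be configurations with leaves indexed by the same set, and with $d_i=d_i'$ for all $i$. Suppose that there are an index $j$ with $m_j\neq0$ and integers $\kappa_i$ such that $(m_j',a_j')=(m_j,a_j)$ and
\[
(m_i',a_i')=(m_i,a_i)+\kappa_id_i\,(m_j,a_j)\qquad\text{for }i\neq j .
\]
Then $\cB$ and $\cB'$ are equivalent.
\end{prop}

\begin{proof}
Replacing $x$ by $1/x$ if necessary, we suppose that $m=m_j>0$. Consider the one-leaf configuration of Case 1 of (\ref{W}) for the $j$-th type, with $N=3$. By (\ref{config}) and Proposition \ref{types} a), its model is that of a normal affine variety $W$, in which $\{F\neq0\}$ is \eqref{Wstar}. Put $V=W\times\Spec k[u_1,u_2]$.

For $i\neq j$, choose $\xi_i,\xi_i'\in K\setminus k$ with the centers and ramification indices of the $i$-th leaves of $\cB$ and $\cB'$. Then $v(\xi_i'/\xi_i)=\kappa_im$, so $\xi'_i=\eta_i^m\xi_i$ for some $\eta_i\in K^*$.

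\emph{Step 1.} We construct a point $\gamma_i\in V(K)$ satisfying \eqref{arcs}, a locally nilpotent derivation $\delta_i$ of $\cO(V)$ killing $u_1,u_2$, and an element $T_i\in K$. They will be such that $x(\gamma_i)$ is close to $\xi_i$ and $x(\exp(T_i\delta_i)\gamma_i)$ is close to $\xi_i'$.

Since $\gcd(m,\beta)=1$, we can write $\xi_i=s_0^mF_0^{-\beta}$ with $s_0,F_0\in K^*$. Perturb $F_0$, and choose values of $u_1,u_2$ as in \eqref{arcs}, so that these three elements are algebraically independent. This embeds $L=k(F,u_1,u_2)$ in $K$ as a dense subfield.

Let $E=L[Y]/(Y^e-F^{-\beta})$. The algebra $E\otimes_LK$ is a product of fields $k((\sigma^{1/l}))$, so its norm maps onto $K^*$. As $E$ is dense in this algebra, there is a generator $\theta\neq0,1$ of $E$ over $L$ such that the norm of $1-\theta^{-1}$ is close to $\eta_i$. This norm is $P(1)/P(0)$, where $P$ is the characteristic polynomial of $\theta$.

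By Lemma \ref{trick}, the generic fiber of $(F,u_1,u_2)$ on $V$ is $\{sz=P(Y)\}\times\A^1$, with the same function $s$. Let $\gamma_i$ be a $K$-point of it with $s=s_0$, $Y=0$ and $z=P(0)/s_0$. The flow of $z\partial_Y+P'(Y)\partial_s$ at time $1/z$ takes $\gamma_i$ to a point with $Y=1$, and hence with $s=s_0P(1)/P(0)$. There $x=s^mF^{-\beta}$ is close to $\xi_i'$. Multiplying the derivation by a suitable nonzero element of $k[F,u_1,u_2]$, and dividing the time by its value, we obtain $\delta_i$ and $T_i$.

\emph{Step 2.} Choose $Q_i\in k[u_1,u_2]$ close to $T_i$ at $\gamma_i$ and close to $0$ at the other $\gamma_l$. Let $\varphi\in\Aut(V)$ be the product of the $\exp(Q_i\delta_i)$. By continuity, $x(\varphi\gamma_i)$ is close to $\xi'_i$ for all $i\neq j$.

Apply Lemma \ref{transport}, with the given $d_i$ and $a_i$, to the original coordinates on $V$ and to their pullbacks by $\varphi$. We obtain two configurations with the same model. The first has the types of $\cB$. The second has the same $j$-th type as $\cB'$, and the same $(\lambda_i,e_i,d_i)$ as $\cB'$ for $i\neq j$.

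It remains to compute $\ord_i(\omega')$. The form $\omega^{\otimes m}/x^{a_j}$ has trivial divisor on $V$, and $\cO(V)^*=k^*$. So it is a constant multiple of its pullback $\omega'^{\otimes m}/x'^{a_j}$. Therefore
\[
m\ord_i(\omega')-a_jm_i'=ma_i-a_jm_i ,
\]
which gives $\ord_i(\omega')=a_i+\kappa_id_ia_j=a_i'$. Thus the second configuration has the types of $\cB'$, and Proposition \ref{types} b) completes the proof.
\end{proof}

The two configurations constructed in this proof have six variables. So if $\cB$ and $\cB'$ have at most six, their models become isomorphic in nine variables.

\subsection{Cyclic quotients of Danielewski surfaces}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a) holds. Choose $x$ so that every fiber over $\Gm$ has a component of multiplicity one. Proposition \ref{open} gives c), and also the assertion for Gorenstein surfaces.

The configuration of $S$ over $\Gm$ has a leaf $j$ over $0$. For large $\kappa_i$, all the $m_i'$ of Proposition \ref{slide} are positive. By (\ref{config}), the corresponding types are those of a cyclic quotient $S'$ of a Danielewski surface. Hence $S\times\A^8\simeq S'\times\A^8$. This gives e), and d) follows from Proposition \ref{flex}.

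Each of c) and d) implies b), and so does e) by Proposition \ref{flex}. Finally, Proposition \ref{obstruction} shows that b) implies a), and it computes the invariant when a) fails.
\end{proof}

In particular, if two fibrations fail condition a), then every isomorphism between their cylinders induces an isomorphism of the bases. So Theorem \ref{relative} classifies these cylinders as abstract varieties.

\section{Surfaces containing the affine plane}

\subsection{Numerical data}
Let $S\supset\A^2$ be a normal affine surface. The fibers of a coordinate $x$ on $\A^2$ are closed in $S$, because $S$ is affine. So $x$ has no base point, and it extends to an $\A^1$-fibration onto $\A^1$ or $\PP^1$. The configuration of $S$ over $\Gm$ has leaves $D_0,\dots,D_r$. Here $D_0$ is the line $\{x=0\}\subset\A^2$, so that $d_0=m_0=1$, and $D_1,\dots,D_r$ are the components of $S\setminus\A^2$.

\begin{para}\label{data}
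Fix $d_0=1,d_1,\dots,d_r$. We consider pairs $\vm,\va\in\Z^{r+1}$ such that $\vm$ is primitive, $d_i\mid m_i$ and $\gcd(d_i,a_i+1)=1$. Each pair comes from a configuration. By Proposition \ref{slide} with all $\kappa_i=0$, the equivalence class of this configuration depends only on the pair. We denote it by $[\vm,\va]$.

The class group of the model is $\Lambda=\Z^{r+1}/\Z\vm$, and its canonical class is the image of $\va$. Let $\chi_i:\Lambda\to\Z/d_i$ be the $i$-th coordinate, and define $\chi_i^*$ by $\chi_i=-(a_i+1)\chi_i^*$. For a surface, (\ref{local}) shows that $\chi_i$ and $\chi_i^*$ are the characters of the singular point on $D_i$, if there is one. We call $(\Lambda,\va,\chi_1,\dots,\chi_r)$ the \emph{marked datum} of the pair.

The substitutions $x\mapsto1/x$ and $y_1\mapsto xy_1$ give
\begin{equation}\label{trivial}
[\vm,\va]=[-\vm,\va]=[\vm,\va+\vm].
\end{equation}
For $i\neq j$, let $t_{ij}\in\SL_{r+1}(\Z)$ add $d_i$ times the $j$-th coordinate to the $i$-th. Acting on both $\vm$ and $\va$, it preserves the isomorphism class of the marked datum. By Proposition \ref{slide}, it preserves $[\vm,\va]$ when $m_j\neq0$.
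\end{para}

\begin{lem}\label{group}
If $r\geq2$, the $t_{ij}$ generate
\[
G=\{g\in\SL_{r+1}(\Z):\ g_{il}\equiv\delta_{il}\ (\mathrm{mod}\ d_i)\text{ for all }i,l\}.
\]
\end{lem}

\begin{proof}
Put $q=\prod d_i$. In size at least three, the elementary matrices with off-diagonal entry $q$ generate a group containing the principal congruence subgroup of level $q^2$ (\cite{BMS,Tits}; see also \cite{Nica}). So it suffices to work modulo $q^2$. Suitable powers of $t_{ij}$ isolate its components at the different primes, so we may work modulo a power of one prime $p$.

Let $I=\{i:p\mid d_i\}$, so that $0\notin I$, and let $g\in G$. We may add to row $i$ any multiple of $d_i$ times another row. For $i\in I$ the entry $g_{ii}$ is a unit, and we use it to clear column $i$. The block indexed by the complement of $I$ is then invertible, and we reduce it to the identity except for its entry $(0,0)$. We then clear the remaining off-diagonal entries.

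What is left is a product of diagonal matrices with entry $1+bd_i$ at some $i\in I$, the inverse entry at $0$, and $1$ elsewhere. Such a matrix is the result of applying the same procedure to $t_{i0}^bt_{0i}$. So it too lies in the group generated by the $t_{ij}$.
\end{proof}

\begin{prop}\label{marked}
If $r\geq2$, then $[\vm,\va]$ depends only on the isomorphism class of the marked datum.
\end{prop}

\begin{proof}
We first check that $t_{ij}$ preserves $[\vm,\va]$ even when $m_j=0$. If $m_l\neq0$ for some $l\neq i,j$, apply successively $t_{jl}$, $t_{ij}$, $t_{jl}^{-1}$ and $t_{il}^{-d_j}$. Each step is covered by Proposition \ref{slide}, and the composite is $t_{ij}$. If only $m_i$ is nonzero, choose $l\neq i,j$ and apply successively $t_{li}$, $t_{ij}$, $t_{li}^{-1}$ and $t_{lj}^{d_i}$. The second and fourth steps fall under the previous case, and the composite is again $t_{ij}$. By Lemma \ref{group}, the whole group $G$ preserves $[\vm,\va]$.

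Now let $(\vm,\va)$ and $(\vm',\va')$ have isomorphic marked data. As $\vm$ and $\vm'$ are primitive, the isomorphism lifts to an automorphism $g$ of $\Z^{r+1}$ with $g\vm=\pm\vm'$. We choose the sign so that $\det g=1$. Compatibility with the $\chi_i$ says that $g\in G$, and we have $g\va\in\va'+\Z\vm'$. We conclude by \eqref{trivial}.
\end{proof}

\subsection{Exchanging the two characters of a singular point}

\begin{para}\label{swap}
Suppose that $m_j=d_j$ for some $j\neq0$. Write $d=d_j$ and $A=a_j+1$, and choose $A'$ with $AA'\equiv1\pmod d$. Let $\mu_d$ act on $k[\tau,c]$ with weights $(1,-A)$. The quotient surface has a one-leaf configuration in each of the coordinate systems
\[
(x;y)=(\tau^d;\tau^Ac),\qquad (x';y')=(c^d;c^{A'}\tau).
\]
The first leaf is $D_j=\{\tau=0\}$, and it has the $j$-th type. The second is $D_j'=\{c=0\}$.

Add two variables $u_1,u_2$. For $i\neq j$, choose points $\gamma_i$ satisfying \eqref{arcs}, with $v(x(\gamma_i))=m_i/d_i$ and $v(y(\gamma_i))=0$, such that $x$ and $x'=y^d/x^A$ are nonconstant on them. Lemma \ref{transport}, applied with $h=y$, gives a pair $(\vm',\va')$ with $[\vm',\va']=[\vm,\va]$, where $m_j'=d$ and $m_i'=-Am_i$ for $i\neq j$.

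The two configurations have the same model, hence the same class group and canonical class. Since $\ord_i(y)=0$ for $i\neq j$, the divisor of $y$ is $D_j'+AD_j$. Evaluating on the generators $D_j'$ and $D_i$, $i\neq j$, we find that $\chi_j'=\chi_j^*$, and that $\chi'_i=\chi_i$ for $i\neq j$.
\end{para}

\begin{proof}[Proof of Theorem \ref{class}]
An isomorphism $S\times\A^n\simeq S'\times\A^n$ identifies the class groups, the canonical classes and the components $\{p\}\times\A^n$ of the singular loci. At a point of such a component, the completed local ring determines its maximal cover \'etale in codimension one, and the representation of the Galois group on the cotangent space of this cover. The two nontrivial weights of this representation correspond to the classes of the two axes. So the condition is necessary.

Conversely, suppose that the condition holds. The class groups have the same rank $r$, and we number the leaves so that corresponding singular points have the same index. The marked data of $S$ and $S'$ are then isomorphic, after replacing some $\chi_j$ by $\chi_j^*$. If $r=0$, both surfaces are $\A^2$.

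Let $r\geq2$, and let $j\neq0$ be an index to be exchanged. Choose $l\neq0,j$, and use the transformations of (\ref{data}) to make $m_l\neq0$. Since $\vm$ is primitive, a power of $t_{0j}$ then makes the $m_i$ with $i\neq j$ coprime as a family. Powers of the $t_{ji}$ then give $m_j=d_j$. Now (\ref{swap}) replaces $\chi_j$ by $\chi_j^*$, without changing the equivalence class or the rest of the marked datum. After doing this for each index concerned, we conclude by Proposition \ref{marked}.

Let $r=1$. For a pair with $m_0=1$ we have $\Lambda=\Z D_1$; write the canonical class as $bD_1$. By $t_{10}$ and \eqref{trivial}, the class $[\vm,\va]$ depends only on $(d_1,b)$. So we are done if the given isomorphism matches the generators $D_1$ of the two surfaces.

Otherwise it reverses the sign, so $S'$ has invariants $(d_1,-b)$ and $-\chi_1\in\{\chi_1,\chi_1^*\}$. Both possibilities force $d_1\mid a_1$. We can therefore normalize the pair of $S$ to $\vm=(1,d_1)$ and $a_1=0$. Then (\ref{swap}), with $A=1$, gives an equivalent pair with $m_0'=-1$, whose leaf of index $1$ has class $-D_1$. After changing the sign of $\vm'$, its invariants are $(d_1,-b)$. This completes the proof.
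\end{proof}

\begin{example}
Let $S\supset\A^2$ be a normal affine surface with $K_S=0$, and let $d_1,\dots,d_r$ be the Cartier indices of the components of $S\setminus\A^2$. By Theorem \ref{class}, $S$ is stably isomorphic to the hypersurface
\[
xz=y\,(y-1)^{d_1}(y-2)^{d_2}\cdots(y-r)^{d_r},
\]
whether or not $S$ itself admits a nontrivial $\Ga$-action.
\end{example}

\end{document}
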